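\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[left=2.5cm,top=3cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{teo*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Hn}{\mathbf{H}^n}
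\newcommand{\cP}{\mathcal{P}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Mapping class group orbits for the Lorentz group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for a closed surface of genus at least three and for
every $n\geq2$, each irreducible representation of the fundamental group
in $\SO_0(1,n)$ has a mapping class group orbit which is Zariski dense
in its component. For $n\geq3$, any two such representations with the
same Stiefel--Whitney class differ by finitely many Fenchel--Nielsen
twists.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G=\SO_0(1,n)$, with $n\geq2$, and let $\Gamma$ be the fundamental
group of a closed oriented surface $\Sigma$ of genus $g\geq2$. A complex
structure on $\Sigma$ identifies the moduli space of reductive
representations of $\Gamma$ in $G$ with the moduli space of
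$\SO_0(1,n)$-Higgs bundles. By finding the local minima of the Hitchin
function, Aparicio Arroyo and Garc\'{\i}a-Prada \cite{AG} showed that for
odd $n$ this space has two connected components, distinguished by the
Stiefel--Whitney class $w_2$. The same is now known for all $n\geq3$
\cite{ABCGGO}.

Each component is preserved by the mapping class group. It is also
preserved by the Fenchel--Nielsen twists, which cut $\Sigma$ along a
simple closed curve with loxodromic holonomy and glue it back after a
translation along the axis. In this paper we ask whether these
operations have invariants finer than $w_2$. We say that a
representation is \emph{irreducible} if it preserves no proper non-zero
subspace of $\R^{n+1}$; every Zariski dense representation is
irreducible. By a theorem of Li \cite{Li}, the variety
$\Hom(\Gamma,\SO(n+1,\CC))$ has exactly two irreducible components
$\mathcal{R}_0$ and $\mathcal{R}_1$, labelled by $w_2$. Our main results
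are the following.

\begin{teo*}[see Theorem \ref{density}]
Let $g\geq3$ and $n\geq2$. If $\rho:\Gamma\to\SO_0(1,n)$ is irreducible,
then the mapping class group orbit of its conjugacy class is Zariski
dense in $\mathcal{R}_{w_2(\rho)}$.
\end{teo*}

\begin{teo*}[see Theorem \ref{transitive}]
Let $g\geq3$ and $n\geq3$. Two irreducible representations of $\Gamma$
in $\SO_0(1,n)$ are related, up to conjugation, by a finite sequence of
twists if and only if they have the same class $w_2$.
\end{teo*}

It is not clear at the outset that a single twist is available, since
all simple closed curves might have elliptic holonomy. This does happen
for other groups: Koberda and Santharoubane \cite{KS} found linear
representations with infinite image which are fixed by the mapping class
group and send every simple closed curve to an element of finite order.
For the Lorentz group we prove the following.

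\begin{teo*}[see Theorems \ref{loxodromic} and \ref{schottky}]
Let $\rho:\Gamma\to\SO_0(1,n)$ be non-elementary. Then the translation
lengths of the simple closed curves are unbounded. If $g\geq3$, there is
a non-separating simple closed curve $c$ such that $\rho$ maps
$\pi_1(\Sigma\setminus c)$ isomorphically onto a classical Schottky
group.
\end{teo*}

For compact groups the action of the mapping class group is ergodic on
each component \cite{Go2,PX}, and the existence of Zariski dense orbits
is studied in \cite{KPS,Ba}. These results say nothing about a given
orbit. Individual orbits are well understood for subgroups of
$\SL(2,\CC)$ \cite{PrX,BGMW,GT}, and Landesman and Litt \cite{LL}
determined the finite orbits in dimension less than $\sqrt{g+1}$. In our
theorems the genus is fixed and $n$ is arbitrary. For $n\leq3$, Gallo,
Kapovich and Marden \cite[Part A]{GKM} decomposed a non-elementary
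representation into Schottky pairs of pants, apart from exceptions in
genus two found by Le Fils \cite{LF}. The third theorem gives such a
decomposition in every dimension, and the same exceptions show that the
hypothesis $g\geq3$ cannot be dropped from it or from the first theorem.
Representations with elliptic simple closed curves are studied in
\cite{Mar} for $\PSL(2,\CC)$ and in \cite{TE} for word hyperbolic
groups.

The first tool is the Hitchin function, regarded as a function of the
complex structure. Toledo \cite{To} proved that it is plurisubharmonic.
The kernel of its Levi form is described in \cite{To,Ts}, and
Markovi\'c \cite{Mk} used this circle of ideas to study virtual
properties of mapping class groups. We observe that the semistability of
$\SO_0(1,n)$-Higgs bundles rules out local maxima, and we deduce that a
loxodromic simple closed curve exists. The Schottky subsurfaces are then
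produced by Dehn twists, in the spirit of \cite{GKM}. The central step
is Section \ref{cyclicsection}, where we show that twisting puts the
rotational parts of the curves of a pants decomposition in general
position. After this, the twists span the tangent space by an argument
modelled on the work of Bridgeman, Canary and Labourie \cite{BCL} on
simple length rigidity.

\section{Representations in $\SO_0(1,n)$}

In this section we fix notation and collect some standard facts.

Let $V=\R^{n+1}$ with the form $\ip{v}{w}=-v_0w_0+v_1w_1+\dots+v_nw_n$,
extended bilinearly to $V\otimes\CC$. The points at infinity of
hyperbolic space $\Hn$ are the null lines of $V$. We use the same symbol
for a null line and for a vector which spans it. Two real null vectors
are orthogonal if and only if they are proportional. A representation is
\textbf{elementary} if it fixes a point of $\Hn$ or preserves a set of
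one or two points at infinity. Irreducible representations are
non-elementary, and both conditions are open.

Let $\ell(x)$ be the translation length of $x\in G$. If $\ell(x)>0$,
then $x$ is \textbf{loxodromic}. In this case $x$ is semisimple, it has
simple eigenvalues $\lambda^{\pm1}=e^{\pm\ell(x)}$ with null
eigenvectors $x^\pm$, and its other eigenvalues have modulus one. For
$z>0$, let $A_x(z)\in G$ act by $z^{\pm1}$ on $x^\pm$ and trivially on
their orthogonal complement. Then $A_x(e^t)=\exp(tH_x)$, where
\begin{equation}\label{generator}
H_xv=\frac{\ip{x^-}{v}\,x^+-\ip{x^+}{v}\,x^-}{\ip{x^+}{x^-}}.
\end{equation}
For a sign $\varepsilon$, let $\Pi_x^\varepsilon$ be the projection onto
$x^\varepsilon$ with kernel $(x^{-\varepsilon})^\perp$. It is the limit
of $\lambda^{-s}x^{\varepsilon s}$ and of $s^{-1}A_x(s^\varepsilon)$ as
$s\to\infty$. Since simple eigenvalues and their projections vary
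continuously, we have the following.

\begin{lemma}\label{rankone}
Let $h_s\in G$ and $0<c_s\to0$. Suppose that $c_sh_s$ converges to an
operator of rank one with image $q^+$ and kernel $(q^-)^\perp$, where
$q^\pm$ are null lines. The trace of this operator is non-zero if and
only if $q^+\neq q^-$. In that case $\ell(h_s)\to\infty$ and
$h_s^\pm\to q^\pm$.
\end{lemma}

We often omit the representation from the notation. A \textbf{lift} of a
simple closed curve is a component of its preimage in the universal
cover. We identify a co-oriented lift with the generator of its
stabilizer which points to the left.

Let $C$ be a multicurve. Suppose that we assign to each co-oriented lift
$u$ of $C$ an element $g_u$ commuting with $\rho(u)$, in a
$\rho$-equivariant way and with $g_{u^{-1}}=g_u^{-1}$. Bending \cite{JM}
gives the representation
\begin{equation}\label{bending}
\rho'(h)=g_{u_1}\cdots g_{u_r}\,\rho(h),
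\end{equation}
where $u_1,\dots,u_r$ are the lifts crossed by a path from the base
point to its translate by $h$. For $g_u=\rho(u)^N$ we obtain
$\rho\circ T_C^N$, where $T_C$ is the product of the Dehn twists along
$C$. If $C$ is a single curve with loxodromic image and $g_u=A_u(e^t)$,
we call $\rho'$ a \textbf{twist} of $\rho$. The twist by $-t$ undoes the
twist by $t$. The element $A_u(z)$ preserves every subspace of $V$ and
every finite set at infinity which is preserved by $u$. Hence twists
preserve irreducibility and non-elementarity.

Let $\Aut^+(\Gamma)$ be the group of orientation preserving
automorphisms of $\Gamma$. We write $\Orb(\rho)\subset\Hom(\Gamma,G)$
for the set of conjugates of the representations $\rho\circ\psi$ with
$\psi\in\Aut^+(\Gamma)$, and $Z(\rho)$ for its Zariski closure in
$\Hom(\Gamma,\SO(n+1,\CC))$.

\begin{definition}
A non-empty set $\Omega\subset\Hom(\Gamma,G)$ of non-elementary
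representations is \textbf{saturated} if it is invariant under
conjugation, under $\Aut^+(\Gamma)$ and under twists. We give it the
subspace topology.
\end{definition}

\begin{lemma}\label{saturated}
If $\rho$ is non-elementary (respectively, irreducible), then the set of
non-elementary (respectively, irreducible) representations in
$Z(\rho)\cap\Hom(\Gamma,G)$ is saturated.
\end{lemma}

\begin{proof}
Let $\sigma$ be in this set and let $c$ be a simple closed curve with
$x=\sigma(c)$ loxodromic. The elements of the centralizer of $x$ for
which the bent representation lies in $Z(\rho)$ form a Zariski closed
set containing all powers of $x$. The Zariski closure of
$\langle x\rangle$ contains the hyperbolic part $A_x(\lambda)$ of $x$,
and hence all $A_x(z)$.
\end{proof}

\begin{lemma}\label{compactness}
Let $\Delta$ be a group generated by $s_1,\dots,s_r$ and let $R\geq0$.
There is a compact subset of $\Hom(\Delta,G)$ which contains a conjugate
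of every representation with $\ell(s_i)\leq R$ and $\ell(s_is_j)\leq R$
for all $i$ and all $j>i$. In particular, the translation length of each
element of $\Delta$ is bounded on these representations.
\end{lemma}

\begin{proof}
Otherwise, rescaling a sequence of such representations gives an action
on a real tree with no global fixed point \cite{Be,Pa}, in which all the
$s_i$ and $s_is_j$ have fixed points. By Serre's lemma the fixed
subtrees of the $s_i$ meet pairwise. They therefore have a common point,
which is a contradiction.
\end{proof}

If $S$ is $\Sigma$ or a torus with two holes, then $\pi_1(S)$ is
generated by simple loops $s_i$ which cross each other exactly once, at
the base point. The $s_i$ and the $s_is_j$ with $i<j$ are then freely
homotopic to non-separating simple closed curves in $S$. We call them
\textbf{test curves} for $S$.

\section{The Hitchin function on Teichm\"uller space}

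In this section we fix a representation $\sigma$ and vary the complex
structure. For a point $X$ of Teichm\"uller space, let $E(X,\sigma)$ be
the infimum of the energies of the $\sigma$-equivariant maps
$\widetilde X\to\Hn$.

If $\sigma$ is non-elementary, the infimum is attained by a unique
harmonic map $f$ \cite{C}, and $f$ is not constant. The corresponding
$\SO_0(1,n)$-Higgs bundle is $(\mathcal{O},W,Q_W,\eta)$, where
$W=f^*T\Hn\otimes\CC$, the form $Q_W=\ip{\cdot}{\cdot}$ is the
complexified metric, and $\eta=Q_W(\partial f,\cdot):W\to K$. Up to a
constant factor, $E(X,\sigma)$ is the value of the Hitchin function at
this Higgs bundle. The Higgs vector bundle $\mathcal{O}\oplus W$ is
semistable of degree zero, so
\begin{equation}\label{semistable}
\deg L\leq0\quad\text{for every subbundle $L\subset W$ with $\eta(L)=0$}
\end{equation}
(compare \cite[Section 2]{AG}).

\begin{proposition}\label{nomaximum}
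If $\sigma$ is non-elementary, then $E(\cdot,\sigma)$ is
plurisubharmonic and has no local maximum.
\end{proposition}

\begin{proof}
We first repeat the computation of Toledo \cite{To} in our case. Write
$|v|^2=\ip{v}{\bar v}$ and
$|v\wedge w|^2=|v|^2|w|^2-|\ip{v}{\bar w}|^2$. A non-zero Jacobi field
$w$ along $f$ would be parallel and satisfy $w\wedge df=0$, so that the
image of $f$ would lie in a geodesic. Thus there are none, and by the
implicit function theorem $f$ depends smoothly on $X$.

Let $X_t$ be given by the Beltrami differential $t\mu$. Up to a constant
factor, the energy of a map $h$ on $X_t$ is
$$\int\frac{(1+|t\mu|^2)|h_z|^2-2\re\big(t\mu\ip{h_z}{h_z}\big)}
{1-|t\mu|^2}\,dx\,dy.$$
In particular, $X$ is a critical point if and only if the holomorphic
quadratic differential $\ip{\partial f}{\partial f}$ vanishes. The
harmonic map on $X_t$ is $\exp_f(w+O(|t|^2))$, where
$w=t\xi+\bar t\bar\xi$ for a smooth section $\xi$ of $W$. As $f$ is
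harmonic, the terms of order two in $E(X_t,\sigma)$ are
$$\int 2|t\mu f_z|^2-4\re\big(t\mu\ip{\nabla_zw}{f_z}\big)
+|\nabla_{\bar z}w|^2+|w\wedge f_z|^2 .$$
Since the curvature is $-1$, integration by parts gives
$$\int|\nabla_{\bar z}\bar\xi|^2-|\nabla_{\bar z}\xi|^2
=\int|\ip{\xi}{f_z}|^2-|\ip{\xi}{f_{\bar z}}|^2
=\int|\xi\wedge f_z|^2-|\bar\xi\wedge f_z|^2.$$
Hence the coefficient of $t\bar t$ is
\begin{equation}\label{levi}
2\int|\nabla_{\bar z}\xi-\mu f_z|^2+|\xi\wedge f_z|^2\ \geq\ 0 .
\end{equation}

Suppose now that $X$ is a local maximum. Let $L\subset W$ be the line
subbundle generated by the image of $\partial f:K^{-1}\to W$. Since
$\ip{\partial f}{\partial f}=0$ we have $\eta(L)=0$, and so
$\deg L\leq0$. Moreover \eqref{levi} vanishes for every $\mu$. This says
that $\xi$ is a section of $L$ and that
$\mu\,\partial f=\bar\partial\xi$. Thus the map
$H^1(K^{-1})\to H^1(L)$ induced by $\partial f$ is zero. This map is
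surjective, because the cokernel of $K^{-1}\to L$ is a torsion sheaf.
Therefore $H^1(L)=0$, and Riemann--Roch gives $\deg L\geq g-1>0$, a
contradiction.
\end{proof}

\section{Loxodromic simple closed curves}

In this section we show that the orbit of a non-elementary
representation is unbounded. Let $\mathcal{K}\subset\Hom(\Gamma,G)$ be
the set of representations for which no simple closed curve is
loxodromic. It is closed and invariant under $\Aut^+(\Gamma)$. By Lemma
\ref{compactness} it consists of the conjugates of a compact set
$\mathcal{K}_0$. Since $E(X,\cdot)$ is upper semicontinuous, we may put
$$F(X)=\max_{\sigma\in\mathcal{K}}E(X,\sigma).$$
This function is invariant under the mapping class group. It is
continuous, because a $\kappa$-quasiconformal map changes the energy by
a factor of at most $\kappa$.

\begin{lemma}\label{bounded}
The function $F$ is bounded.
\end{lemma}

\begin{proof}
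By Bers' theorem and the collar lemma, there are finitely many Riemann
surfaces $X_0$, each with a pants decomposition, with the following
property. Every Riemann surface of genus $g$ is quasiconformal, with a
uniform constant, to a surface obtained from some $X_0$ by inserting
flat cylinders $\R/\Z\times[0,M]$ along the curves of the decomposition.
For $\sigma\in\mathcal{K}_0$ there is an equivariant map
$\widetilde X_0\to\Hn$ with uniformly bounded Lipschitz constant. It is
enough to extend it over each cylinder with energy bounded independently
of $M$ and $\sigma$.

Let $h:\R\to\Hn$ be the restriction of the map to a lift of one of the
curves. The holonomy of this curve is not loxodromic, so it preserves a
function $b$ which is either the distance to a point $q$ or a Busemann
function. Add a constant so that $b(h(0))=0$. Then $|b\circ h|\leq C_1$,
with $C_1$ uniform. Let $B_s=\{b\leq-s\}$, or $B_s=\{q\}$ if that set is
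empty, and let $h_s$ be the composition of $h$ with the nearest point
projection to $B_s$. Each $h_s$ is equivariant, and
$$h_{-C_1}=h,\qquad|\partial_sh_s|\leq1,\qquad
|h_s'|\leq C_2e^{-s}\quad\text{for }s\geq-C_1.$$
At height $t$ in the cylinder we use $h_s$ with
$s=-C_1+\log(1+\min(t,M-t))$. The energy of this extension is at most a
uniform multiple of $\int_0^\infty(1+t)^{-2}dt$.
\end{proof}

\begin{theorem}\label{loxodromic}
Let $g\geq2$ and let $\rho:\Gamma\to\SO_0(1,n)$ be non-elementary. Then
$\ell(\rho(c))$ is unbounded as $c$ runs over the non-separating simple
closed curves.
\end{theorem}

\begin{proof}
We first show that $\rho\notin\mathcal{K}$. If $\sigma\in\mathcal{K}$ is
elementary, then $E(\cdot,\sigma)=0$. This is clear if $\sigma$ fixes a
point of $\Hn$. If $\sigma$ preserves a geodesic, the test curves act on
it trivially or by reflections, so $\sigma$ fixes one of its points. If
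$\sigma$ fixes a point at infinity, it preserves the horoballs centred
there, and we may project to arbitrarily small ones.

By Proposition \ref{nomaximum}, the continuous function $F$ is thus a
supremum of plurisubharmonic functions, and so it is plurisubharmonic.
It descends to the moduli space of curves with a level three structure,
which is a connected smooth quasi-projective variety. Being bounded, it
extends to a smooth compactification, and hence it is constant. Suppose
that $\rho\in\mathcal{K}$. Then this constant is positive. Fix $X$ and
choose $\sigma\in\mathcal{K}$ with $E(X,\sigma)=F(X)$. Then $\sigma$ is
non-elementary and $E(\cdot,\sigma)$ has a maximum at $X$, contrary to
Proposition \ref{nomaximum}.

Hence some simple closed curve $c$ is loxodromic. If $c$ is
non-separating, $\Gamma$ is generated by loops which cross $c$ once. One
of them, say $t$, does not interchange $c^+$ and $c^-$. Then
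$tc^\varepsilon\neq c^{-\varepsilon}$ for some sign $\varepsilon$, and
$\ell(c^{\varepsilon k}t)\to\infty$ as $k\to\infty$ by Lemma
\ref{rankone}. If $c$ is separating, it is a product of commutators in
the fundamental group of either side, so neither group fixes $c^+$ or
$c^-$. Take $h_1$ on one side and $h_2$ on the other with
$h_1c^+\neq c^+$ and $h_2c^-\neq c^-$. Then
$\ell(h_1c^kh_2c^{-k})\to\infty$. In both cases some element of $\Gamma$
has unbounded translation length under the representations
$\rho\circ T_c^k$. By Lemma \ref{compactness}, so does some test curve.
\end{proof}

\section{Schottky subsurfaces}

From now on $g\geq3$. In this section we construct a pants decomposition
on which a suitable point of the orbit is well behaved. A \textbf{seam}
of a pair of pants is a simple arc joining two different boundary
components. A \textbf{triple} is a system of three disjoint simple
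closed curves whose union does not separate $\Sigma$. Any two triples
differ by an orientation preserving homeomorphism.

\begin{lemma}\label{model}
There are a pants decomposition $\cP$, whose dual graph is simple and
$3$-connected, and a triple $C=(c_1,c_2,c_3)$, such that $C$ meets each
pair of pants exactly in its three seams, one from each $c_i$.
\end{lemma}

\begin{proof}
The edges of the complete graph on four vertices can be coloured with
three colours so that any two colours form a Hamiltonian cycle. Replace
a vertex by a triangle, giving each new edge the colour of the old edge
at the opposite vertex. This preserves the property, as well as
$3$-connectedness. Repeating it, we obtain a cubic graph with $2g-2$
vertices which contains a triangle. Let $\cP$ have this dual graph, and
let $c_i$ follow along seams the cycle which omits the colour $i$. Each
curve of $\cP$ is crossed by two of the $c_i$, once each, and we can
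take the $c_i$ disjoint.

The complement of $\cP\cup C$ consists of hexagons, two in each pair of
pants. The orientation gives a cyclic order of $c_1,c_2,c_3$ around each
hexagon, and this order is reversed when we cross $\cP$. Going around a
triangle of the graph therefore takes us from a hexagon to the other
hexagon of the same pair of pants. Hence $\Sigma\setminus C$ is
connected.
\end{proof}

We fix such $\cP$ and $C$. Each arc of $\cP\setminus C$ joins two
different curves of $C$.

\begin{lemma}\label{separate}
Let $c,c'$ be disjoint simple closed curves whose union does not
separate, and let $w$ be a simple arc from $c$ to $c'$ whose interior
misses them. Regard $c$ and $c'$ as elements of $\Gamma$ by taking the
base point on $w$. Let $O$ be a non-empty open subset of a saturated
set, on which $c$ and $c'$ are loxodromic. Then for some representation
in $O$ they have no common fixed point.
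\end{lemma}

\begin{proof}
Remove collars of $c$ and $c'$. In the remaining surface choose a finite
family $\mathcal{T}$ of disjoint arcs from one side of $c$ to the other,
missing $w$, which cuts the surface into discs and two annuli around the
sides of $c'$. Each arc can be closed up in the collar of $c$, with any
number of turns. This defines an element $t\in\Gamma$, up to
multiplication on either side by powers of $c$. These elements and $c$
generate $\pi_1(\Sigma\setminus c')$. Define $\mathcal{T}'$ in the same
way with $c$ and $c'$ exchanged. Then $\Gamma$ is generated by $c$,
$c'$, $\mathcal{T}$ and $\mathcal{T}'$.

After shrinking $O$, we may assume that each of the finitely many
equalities
$$c^\pm=c'^{\pm},\qquad tc^\pm=c^\pm\ \ (t\in\mathcal{T}),\qquad
t'c'^{\pm}=c'^{\pm}\ \ (t'\in\mathcal{T}'),$$
with independent signs, holds either everywhere or nowhere on $O$.

Fix a representation in $O$, and suppose that $t\in\mathcal{T}$ does not
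interchange $c^+$ and $c^-$. By Lemma \ref{rankone} its arc can be
closed up to a loxodromic simple closed curve. Consider a small twist
along this curve. It multiplies $c$ by a translation along the axis of
some $c^itc^j$, so it moves exactly those fixed points of $c$ which are
not fixed by $t$. It does not change $c'$. Nor does it change a suitable
representative of any other given $s\in\mathcal{T}$, since two disjoint
arcs can be closed up to disjoint curves.

Suppose that the set $\Phi$ of common fixed points of $c$ and $c'$ is
not empty. By the last paragraph, every $t\in\mathcal{T}$ either
interchanges $c^\pm$ or fixes $\Phi$ pointwise, and similarly for
$\mathcal{T}'$. If $\Phi$ has two points, it is preserved by $\Gamma$,
which is impossible. So $\Phi=\{q\}$. As $\Gamma$ does not fix $q$, we
may assume by symmetry that some $s\in\mathcal{T}$ interchanges $c^\pm$.
The element $c'\in\pi_1(\Sigma\setminus c')$ does not preserve
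$\{c^+,c^-\}$, so some $t\in\mathcal{T}$ does not preserve it either.
This $t$ fixes $q$ but not the other fixed point of $c$. The
corresponding twist keeps $q$ and $s$ and moves the other fixed point.
After it, $s$ no longer interchanges $c^\pm$, contrary to the choice of
$O$.
\end{proof}

We say that a representation is \textbf{transverse} for $(\cP,C)$ if the
curves of $C$ are loxodromic, and any two lifts of $C$ which are joined
by a lift of an arc of $\cP\setminus C$ have no common fixed point.

\begin{proposition}\label{transverse}
If $\rho$ is non-elementary, then $\Orb(\rho)$ contains a transverse
representation.
\end{proposition}

\begin{proof}
Let $\Lambda_R$ be the set of representations in $\Orb(\rho)$ for which
some test curve of $\Sigma$ has translation length greater than $R$. It
is non-empty by Theorem \ref{loxodromic}. The Zariski closures of the
$\Lambda_R$ decrease, so for large $R$ they are all equal to some
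$Z_\infty$. By Lemma \ref{compactness}, given $R$ and
$\psi\in\Aut^+(\Gamma)$ we have $\Lambda_{R'}\circ\psi\subset\Lambda_R$
for large $R'$. Thus $Z_\infty$ is invariant, and so $Z_\infty=Z(\rho)$.

For each test curve $c$ of $\Sigma$, choose a torus with two holes in
$\Sigma\setminus c$ having $c$ as a boundary component. For each of its
test curves $c'$, choose a torus with two holes in
$\Sigma\setminus(c\cup c')$ having $c'$ as a boundary component. This is
possible because $g\geq3$. Letting $c''$ run over the test curves of the
latter, we obtain a finite list of triples $(c,c',c'')$. By Lemma
\ref{compactness} applied twice, if $R$ is large then every
representation in $\Lambda_R$ is loxodromic on the three curves of some
triple in the list.

Write each triple in the list as $\psi(C)$. Let $M_\psi$ be the set of
non-elementary representations in $Z(\rho)\cap\Hom(\Gamma,G)$ which are
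loxodromic on $\psi(C)$, and let $B_\psi\subset M_\psi$ consist of those
which are not transverse for $(\psi(\cP),\psi(C))$. These sets are
semialgebraic. By Lemmas \ref{saturated} and \ref{separate}, $B_\psi$ is
a finite union of closed nowhere dense subsets of $M_\psi$. Hence, when
$M_\psi$ is not empty,
$\dim_\R B_\psi<\dim_\R M_\psi\leq\dim_\CC Z(\rho)$. The union of the
$B_\psi$ is therefore not Zariski dense in $Z(\rho)$, and it cannot
contain $\Lambda_R$. So some $\sigma\in\Lambda_R$ lies in some
$M_\psi\setminus B_\psi$, and $\sigma\circ\psi$ is transverse.
\end{proof}

Recall that a \textbf{classical Schottky group} is generated by elements
which pair finitely many half-spaces with disjoint closures in
$\Hn\cup\partial\Hn$, each generator taking the exterior of one
half-space onto the interior of its partner.

\begin{lemma}\label{pingpong}
Let $B$ be a multicurve whose components are loxodromic for $\sigma$,
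and let $S\subset\Sigma$ be a connected essential subsurface which is
cut by $B$ into discs. Suppose that, for each lift of one of these
discs, the lifts of $B$ along its sides have pairwise disjoint sets of
fixed points. Then for large $N$ the representation
$\sigma\circ T_B^N$ maps $\pi_1(S)$ isomorphically onto a classical
Schottky group.
\end{lemma}

\begin{proof}
The discs in the universal cover of $S$ are the vertices of a locally
finite tree, on which $\pi_1(S)$ acts freely and cocompactly. Choose a
point $o(D)\in\Hn$ for each disc $D$, equivariantly for $\sigma$. Put
$p(D)=u_1^N\cdots u_r^N\,o(D)$, where $u_1,\dots,u_r$ are the lifts of
$B$ crossed on the way from the base point to $D$. By \eqref{bending},
$p$ is equivariant for $\sigma\circ T_B^N$. To the edge from $D$ to $D'$
associate the half-space of points which are closer to $p(D')$ than to
$p(D)$.

After an isometry, $p(D)$ becomes $o(D)$ and its neighbours become the
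points $u^No(D')$. These converge to the distinct points $u^+$. So for
large $N$ the half-spaces of the edges leaving any one vertex have
disjoint closures. It follows that the half-spaces are nested along
reduced paths, and that those of the edges leaving any finite subtree
have disjoint closures. We conclude by taking a subtree with one vertex
in each orbit.
\end{proof}

\begin{theorem}\label{schottky}
Let $g\geq3$, let $\rho:\Gamma\to\SO_0(1,n)$ be non-elementary, and let
$c$ be an essential simple closed curve. There is a mapping class $\psi$
such that $\rho$ maps the fundamental group of each component of
$\Sigma\setminus\psi(c)$ isomorphically onto a classical Schottky group.
In particular, $\rho$ admits Schottky pants decompositions of every
topological type.
\end{theorem}

\begin{proof}
By Proposition \ref{transverse} and Lemma \ref{pingpong} with $B=C$,
some $\sigma\in\Orb(\rho)$ is faithful and Schottky on each pair of
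pants of $\cP$. For $\sigma$, distinct boundary components of a lifted
pair of pants are loxodromic and have no common fixed point. Move $c$ by
a mapping class so that $c$ and $\cP$ fill $\Sigma$, and realize them by
geodesics. Each lifted complementary disc is a convex polygon, so its
sides on $\cP$ lie on distinct boundary components of one lifted pair of
pants. Now apply Lemma \ref{pingpong} with $B=\cP$ to the components of
$\Sigma\setminus c$. The last statement follows because finitely
generated subgroups of Schottky groups are Schottky.
\end{proof}

\section{Admissible representations}\label{cyclicsection}

In this section and the next, a lift means a lift of a curve of $\cP$,
with co-orientations fixed once and for all. A hexagon means a lift of a
component of $\Sigma\setminus(\cP\cup C)$. Each hexagon has sides on
three lifts, and we call any two of these \textbf{adjacent}. The graph
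of adjacency is connected. The lifts adjacent to $x$ on a given side
form two orbits under $\langle x\rangle$, represented by the other two
lifts of any one hexagon along that side of $x$.

\begin{definition}
A representation is \textbf{admissible} if the curves of $\cP$ are
loxodromic, and any two adjacent lifts $x,y$ have no common fixed point
and satisfy
\begin{equation}\label{determinant}
\ip{x^+}{y^+}\ip{x^-}{y^-}\neq\ip{x^+}{y^-}\ip{x^-}{y^+}.
\end{equation}
It is \textbf{cyclic} if, in addition, for all adjacent $x,y$ and
$p=y^\pm$ the vectors $x^kp$, $k\in\Z$, span $V$.
\end{definition}

\begin{lemma}\label{admissible}
Every saturated set contains an admissible representation.
\end{lemma}

\begin{proof}
Take a transverse $\sigma$ in the set and consider $\sigma\circ T_C^N$.
Put the base point in a given hexagon. Let $u_1,u_2,u_3$ be the lifts of
$C$ along its sides, co-oriented outwards, and let $x$ be the lift of
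$\cP$ between $u_i$ and $u_j$. By \eqref{bending}, the image of $x$,
suitably oriented, is $u_i^Nxu_j^{-N}$. After rescaling, this converges
to $\Pi_{u_i}^+x\Pi_{u_j}^-$. The limit is non-zero because $u_i$ and
$xu_jx^{-1}$ are joined by an arc of $\cP\setminus C$. By Lemma
\ref{rankone}, for large $N$ the image of $x$ is loxodromic, with fixed
points tending to $u_i^+$ and $u_j^+$.

Thus the three axes converge to the sides of an ideal triangle. Two such
sides satisfy \eqref{determinant}, since exactly one of the two products
vanishes. The three elements, suitably oriented, have product $1$, so a
fixed point of two of them would be fixed by all three. This is
impossible for large $N$. As there are finitely many hexagons modulo
$\Gamma$, we conclude.
\end{proof}

Let $\gamma$ be a simple closed curve which follows an embedded cycle of
the dual graph, running along seams and making any number of turns in
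the collars of the curves of $\cP$. It crosses $m\geq3$ curves of $\cP$,
once each. Fix a component $\tilde\gamma$ of its preimage. The sequence
$(x_j)_{j\in\Z}$ of lifts crossed by $\tilde\gamma$ is called a
\textbf{chain}. Consecutive terms are adjacent, and
$x_{j+m}=\gamma x_j\gamma^{-1}$. The dual graph stays connected when two
vertices are removed. Hence, if $x_0$ and $x_2$ are adjacent to $x_1$ on
opposite sides, then $x_0,x_1,x_2$ are consecutive terms of some chain.

Let $g_j$ be a power of $x_j$ or an element $A_{x_j}(z)$, with
$g_{j+m}=\gamma g_j\gamma^{-1}$, and put
$$\gamma_j=g_{j+1}\cdots g_{j+m}\,\gamma,\qquad\text{so that}\qquad
\gamma_{j}=g_j^{-1}\gamma_{j-1}\,g_j .$$
If we bend by the $g_j$, with base point between $x_0$ and $x_1$, the
image of $\gamma$ becomes $\gamma_0$. We say that $g_j$
\textbf{diverges} with sign $\varepsilon_j$ if it runs through
$x_j^{\varepsilon_js}$ or $A_{x_j}(s^{\varepsilon_j})$ with
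$s\to\infty$. The signs are $m$-periodic and otherwise arbitrary.

\begin{lemma}\label{limit}
Consider an admissible representation. Suppose that
$g_2,\dots,g_{m-1}$ diverge, and that each of $g_0,g_1$ either diverges
or is fixed. Put
$$q^+=\begin{cases}x_1^{\varepsilon_1}&\text{if $g_1$ diverges,}\\
g_1x_2^{\varepsilon_2}&\text{if $g_1$ is fixed,}\end{cases}\qquad
q^-=\begin{cases}x_0^{-\varepsilon_0}&\text{if $g_0$ diverges,}\\
g_0^{-1}x_{-1}^{-\varepsilon_{-1}}&\text{if $g_0$ is fixed.}\end{cases}$$
If $q^+\neq q^-$, then the $\gamma_j$ are eventually loxodromic and
$\gamma_0^\pm\to q^\pm$. Moreover, $\gamma_j^-$ tends to
$x_j^{-\varepsilon_j}$ if $g_j$ diverges, and to
$g_j^{-1}x_{j-1}^{-\varepsilon_{j-1}}$ if $g_j$ is fixed and $g_{j-1}$
diverges.
\end{lemma}

\begin{proof}
After rescaling, $\gamma_0=g_1\cdots g_{m-1}\gamma g_0$ converges to the
product in which each divergent $g_j$ is replaced by
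$\Pi_{x_j}^{\varepsilon_j}$. Adjacent lifts have no common fixed point,
so this product has rank one, with image $q^+$ and kernel $(q^-)^\perp$.
The rescaled $\gamma_j$ converges to a product of the same kind with the
same trace, whose kernel is read from its last factors. Now apply Lemma
\ref{rankone}.
\end{proof}

\begin{proposition}\label{cyclic}
Every saturated set $\Omega$ of irreducible representations contains a
cyclic representation.
\end{proposition}

\begin{proof}
For a loxodromic $x$ let $E_\theta\subset V\otimes\CC$ be its
eigenspaces and $P_\theta$ the projections onto them. For $p\in V$ put
$$\Theta(x,p)=\{\theta\mid P_\theta p\neq0\},\qquad
U(x,p)=\operatorname{span}_\CC\{x^kp\}=\bigoplus_\theta\CC P_\theta p .$$
The set $\Theta(x,p)$ is closed under complex conjugation. If $p$ is a
null line different from $x^\pm$, then $U(x,p)$ contains $x^+$ and
$x^-$, and $\Theta(x,p)$ is closed under inversion.

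On the admissible representations consider the number of distinct
eigenvalues of each lift $x$, and the numbers $\dim U(x,y^\pm)$ for
adjacent $x,y$. Modulo $\Gamma$ these are finitely many lower
semicontinuous functions. By Lemma \ref{admissible} we can choose an
admissible $\rho\in\Omega$ which maximizes their sum. We shall prove
that $\rho$ is cyclic.

\medskip\noindent
1. \emph{Two relations.} Fix a chain, and let $P_\theta$ and $E_\theta$
refer to $x_1$. Let $\rho'\in\Omega$ be obtained by bending by the
$g_j$. On each pair of pants $\rho'$ is conjugate to $\rho$, and on the
one between $x_0$ and $x_1$ it is equal to $\rho$. So $\rho'$ is
admissible and also maximizes the sum. Suppose that $\gamma_0$ is
loxodromic, and twist $\rho'$ along $\gamma$ by a small $t$.
Admissibility is an open condition, so by semicontinuity and maximality
all our functions remain constant.

Two hexagons border the part of $\tilde\gamma$ between $x_0$ and $x_1$.
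With the base point in a suitable one of them, the twist replaces $x_1$
by $x_1(t)=\exp(tH_{\gamma_0})x_1$ and does not change the third lift
$b$ of that hexagon. Since $x_1(t)$ is semisimple with a constant number
of eigenvalues, its eigenvalues and eigenspaces vary smoothly with $t$.
Differentiating, we find that
\begin{equation}\label{scalar}
P_\theta H_{\gamma_0}\text{ acts as a scalar on }E_\theta
\quad\text{for every eigenvalue }\theta .
\end{equation}

Let $p=b^\pm$, and let $\theta$ be an eigenvalue which is not in
$\Theta(x_1,p)$. Let $\phi(t)$ be any smooth family of linear forms with
$\phi(t)x_1(t)=\theta(t)\phi(t)$ and $\theta(0)=\theta$. As
$\dim U(x_1(t),p)$ is constant, $\phi(t)p=0$. Differentiate the first
identity at $t=0$ and evaluate it on the vector
$(\theta-x_1)^{-1}p\in U(x_1,p)$. We obtain $\phi(0)H_{\gamma_0}y=0$,
where $y=x_1(\theta-x_1)^{-1}p$. Thus $P_\theta H_{\gamma_0}y=0$, that
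is, by \eqref{generator},
\begin{equation}\label{relation}
\ip{y}{\gamma_0^-}\,P_\theta\gamma_0^+=
\ip{y}{\gamma_0^+}\,P_\theta\gamma_0^- .
\end{equation}
The vector $y$ does not depend on the $g_j$. Since $p\neq x_1^\pm$, we
have $\ip{y}{x_1^\pm}\neq0$ and $P_\theta x_1^\pm=0$.

\medskip\noindent
2. \emph{The eigenvalues seen from one side.} Let $g_0=x_0^{-l}$ be
fixed and let the other $g_j$ diverge, with $\varepsilon_1$ chosen so
that $q^+\neq q^-$. In the limit \eqref{relation} gives
$P_\theta(x_0^lx_{-1}^\pm)=0$ for all $l$. Hence
\begin{equation}\label{inclusion}
U(x_0,x_{-1}^\pm)\subset\bigoplus_{\theta\in\Theta(x_1,p)}E_\theta .
\end{equation}
The left hand side contains $x_0^+$ and $x_0^-$. Thus
$\Theta(x_1,x_0^\pm)\subset\Theta(x_1,b^\pm)$, with independent signs.
Using a chain through $b$ and $x_1$ we get the opposite inclusions.
Therefore, for $x'$ adjacent to $x$, the set $\Theta(x,x'^{\pm})$
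depends only on $x$ and on the side of $x$ on which $x'$ lies.

\medskip\noindent
3. \emph{The two sides see the same eigenvalues.} Suppose not. Reversing
the chain if necessary, we have $\theta\notin\Theta(x_1,p)$ with
$P_\theta x_2^+\neq0$ and $P_\theta x_2^-\neq0$. Consider the linear map
$$\pi:V\to\CC\oplus E_\theta,\qquad\pi(v)=(\ip{y}{v},P_\theta v).$$
The span of the vectors $x_i^\pm$ with $i\leq0$ is mapped into itself by
$\gamma^{-1}$. Being finite dimensional, it is invariant under $\gamma$,
and so it contains $x_1^+$. Thus $\pi$ does not vanish on it. Let
$j\leq0$ be the largest index for which $\pi(x_j^+)$ and $\pi(x_j^-)$
are not both zero.

Take all the $g_i$ of the form $A_{x_i}(z_i)$. Then
$\pi\circ g_i^{-1}=\pi$ for $j<i\leq0$. Since
$\gamma_0^-=g_0^{-1}\cdots g_{j+1}^{-1}\gamma_j^-$, we may replace
$\gamma_0^-$ by $\gamma_j^-$ in \eqref{relation}. Keep $z_1=z$ fixed and
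let $g_2,\dots,g_m$ diverge. For all but finitely many $z$, Lemma
\ref{limit} gives
\begin{equation}\label{limitrelation}
\ip{y}{v}\,P_\theta x_2^{\varepsilon_2}=f_{\varepsilon_2}(z)\,P_\theta v,
\end{equation}
where $v=\lim\gamma_j^-$ and
$$f_\varepsilon(z)=\ip{y}{A_{x_1}(z)x_2^\varepsilon}
=\frac{\ip{y}{x_1^+}\ip{x_1^-}{x_2^\varepsilon}\,z+
\ip{y}{x_1^-}\ip{x_1^+}{x_2^\varepsilon}\,z^{-1}}{\ip{x_1^+}{x_1^-}}
+\text{constant}.$$
The coefficients of $z$ and $z^{-1}$ are non-zero.

If $j\not\equiv1\pmod m$, then $v=x_j^{-\varepsilon_j}$ does not depend
on $z$, and we can choose $\varepsilon_j$ so that $\pi(v)\neq0$. Since
$f_{\varepsilon_2}$ is not constant, \eqref{limitrelation} gives first
$P_\theta v=0$ and then $\ip{y}{v}=0$, a contradiction.

If $j\equiv1\pmod m$, then $v=A_{x_j}(z)^{-1}x_{j-1}^{-\varepsilon_0}$.
The coefficients of $z^{\pm1}$ in $v$ are non-zero multiples of
$x_j^\mp$, so $\pi(v)\neq0$ for all but finitely many $z$. By
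\eqref{limitrelation}, the same is then true of $\ip{y}{v}$. Since
$m\geq3$, we can change $\varepsilon_2$ without changing
$\varepsilon_0$, and so without changing $v$. We obtain
$P_\theta x_2^+/f_+(z)=P_\theta x_2^-/f_-(z)$. Hence $f_+$ and $f_-$ are
proportional. Comparing the coefficients of $z$ and $z^{-1}$ contradicts
\eqref{determinant} for $x_1$ and $x_2$.

We may now write $\Theta(x)$ for the set $\Theta(x,x'^{\pm})$, where
$x'$ is any lift adjacent to $x$.

\medskip\noindent
4. \emph{The eigenvectors.} Let $\theta\in\Theta(x_1)$. By
\eqref{scalar} and Lemma \ref{limit}, the operator
\begin{equation}\label{operator}
v\mapsto\ip{q^-}{v}P_\theta q^+-\ip{q^+}{v}P_\theta q^-
\end{equation}
is a scalar on $E_\theta$ for all the pairs $q^\pm$ in that lemma. This
is trivially true also when $q^+=q^-$.

Suppose that $\theta\neq\pm1$. For $q^+=x_1^kx_2^+$ and $q^-=x_0^+$ the
operator has the form $\theta^kB_1-\theta^{-k}B_2$, where
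$B_1v=\ip{x_0^+}{v}P_\theta x_2^+$. Varying $k$, we see that $B_1$ is a
scalar. It has rank one, because $\theta$ and $\theta^{-1}$ belong to
$\Theta(x_1)$. So $E_\theta$ is a line, and we put $L_\theta=E_\theta$.

Suppose that $\theta=\pm1$. The form is non-degenerate on $E_\theta$,
and \eqref{operator} is skew-symmetric, so it vanishes. That is,
$P_\theta q^+$ and $P_\theta q^-$ are linearly dependent. In particular
the non-zero vectors $P_\theta x_0^\pm$ and $P_\theta x_2^\pm$ are all
proportional. This holds for any $x_0$ and $x_2$ adjacent to $x_1$ on
opposite sides, so all these vectors span one line $L_\theta$. Taking
$q^+=x_2^+$ and $q^-=x_0^lx_{-1}^-$, we also get
\begin{equation}\label{line}
P_\theta\,U(x_0,x_{-1}^-)\subset L_\theta .
\end{equation}

\medskip\noindent
5. \emph{Conclusion.} We have shown that, for every lift $x$, the space
$U(x,x'^{\pm})=\bigoplus_{\theta\in\Theta(x)}L_\theta$ is the same for
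all $x'$ adjacent to $x$. Call it $U(x)$. By \eqref{inclusion} and
\eqref{line}, $U(x_0)\subset U(x_1)$. Any ordered pair of adjacent lifts
occurs as $(x_0,x_1)$ in a chain, and the graph of adjacency is
connected. So $U(x)$ is independent of $x$, and is therefore invariant
under $\Gamma$. It is spanned by real vectors and $\rho$ is irreducible,
so $U(x)=V\otimes\CC$.
\end{proof}

\section{Deformations which preserve simple lengths}

In this section we show that the lengths of the loxodromic simple closed
curves detect every infinitesimal deformation of a cyclic
representation. Let $\mathfrak{g}=\mathfrak{so}(1,n)$.

\begin{proposition}\label{rigidity}
Let $\rho$ be cyclic and let $u\in Z^1(\Gamma,\mathfrak{g})$. If the
derivative in the direction $u$ of the translation length of every
loxodromic simple closed curve is zero, then $u$ is a coboundary.
\end{proposition}

\begin{proof}
Let $\DD=\R[\delta]/(\delta^2)$, and let $\Gamma$ act on $V\otimes\DD$
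by $(1+\delta u)\rho$. This action preserves the $\DD$-bilinear
extension of the form. The eigenvalues $\lambda^{\pm1}$ of a loxodromic
element $x$ lift uniquely to $\DD$. Its eigenvectors lift to null
vectors, unique up to units, which we again denote by $x^\pm$. The
hypothesis says that $\lambda(x)\in\R$ when $x$ is simple.

In the situation of Lemma \ref{limit}, take every $g_j$ to be a power of
$x_j$. Then $\gamma_0$ is the image of a simple closed curve. Divide it
by the real numbers $\lambda(x_j)^s$, one for each divergent factor. The
result converges over $\DD$ to an operator $M$ of rank one with
$\Tr M=\kappa\ip{q^-}{q^+}$, where $\kappa\in\DD$ is a unit which does
not depend on the fixed $g_j$. If $q^+$ and $q^-$ are independent modulo
$\delta$, then $\Tr M$ is the limit of the rescaled eigenvalues
$\lambda(\gamma_0)$, so it is real. Otherwise $q^+$ is a unit times
$q^-+\delta v$ for some $v$, and $\ip{q^-}{q^+}=0$ because both vectors
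are null. In either case
\begin{equation}\label{real}
\kappa\ip{q^-}{q^+}\in\R .
\end{equation}

A \emph{real form} is a subspace $F=(1+\delta A)V$ of $V\otimes\DD$,
with $A\in\End(V)$. Its dual $F^\vee=\{v\mid\ip{v}{F}\subset\R\}$ is the
real form $(1-\delta A^*)V$. We write $[F]$ for the class of $F$ modulo
multiplication by units, which amounts to taking $A$ modulo scalars.
Suppose that two real subspaces $F,F'$ of $V\otimes\DD$ map onto $V$ and
satisfy $\kappa\ip{F}{F'}\subset\R$. Then neither contains a non-zero
vector of $\delta V$. So both are real forms, and $[F']=[F^\vee]$.

For adjacent $x,y$ and $p=y^\pm$, let $F(x,p)$ be the real span of the
vectors $x^kp$ in $V\otimes\DD$. It maps onto $V$ because $\rho$ is
cyclic. Apply \eqref{real} with $g_0$ divergent and $g_1=x_1^k$ fixed.
We get $[F(x_1,x_2^\pm)]=[F(x_1,x_0^\pm)^\vee]$, with independent signs,
whenever $x_0$ and $x_2$ are adjacent to $x_1$ on opposite sides. Hence
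$[F(x,y^\pm)]$ depends only on $x$ and on the side on which $y$ lies,
and the classes of the two sides are dual.

Let $x,x',x''$ be the lifts of a hexagon, and let $[F],[F'],[F'']$ be
their classes on the sides away from the hexagon. Take a chain with
$(x_0,x_1)=(x,x')$ and apply \eqref{real} with both $g_0$ and $g_1$
fixed. We get $[F']=[F^\vee]$. In the same way $[F'']=[F'^{\vee}]$ and
$[F]=[F''^{\vee}]$. So the three classes are equal and self-dual. It
follows that one self-dual class $[F]$ is attached to all lifts and both
of their sides. This class is invariant under $\Gamma$.

By self-duality $A+A^*$ is a scalar, so we may write $F=(1+\delta A)V$
with $A\in\mathfrak{g}$. Invariance says that
$u(h)+\Ad(\rho(h))A-A$ is a scalar for every $h\in\Gamma$. It lies in
$\mathfrak{g}$, so it is zero.
\end{proof}

\section{Orbits in the whole representation space}

In this section we prove the main theorems. The \textbf{twist class} of
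a representation is the set of representations obtained from it by
finitely many twists and conjugations.

\begin{proposition}\label{open}
The twist class of an irreducible representation is open in
$\Hom(\Gamma,G)$.
\end{proposition}

\begin{proof}
The fixed points of the loxodromic elements of an irreducible
representation span $V$, and there are at least three of them. They are
eigenvectors of any element of $\mathfrak{g}$ which commutes with the
representation, and any two of the eigenvalues add up to zero. So
$H^0(\Gamma,\mathfrak{g})=0$, and by duality
$H^2(\Gamma,\mathfrak{g})=0$. Thus irreducible representations are
smooth points of $\Hom(\Gamma,G)$ and of $\Hom(\Gamma,\SO(n+1,\CC))$.

Let $\mathcal{C}$ be the twist class. The union of the classes
$\mathcal{C}\circ\psi$, for $\psi\in\Aut^+(\Gamma)$, is saturated. By
Proposition \ref{cyclic} it contains a cyclic representation $\sigma$.
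By a theorem of Goldman \cite{Go1}, the class in
$H^1(\Gamma,\mathfrak{g})$ of the twist along $c$ is, up to a non-zero
constant, the symplectic dual of the differential of $\ell(c)$. By
Proposition \ref{rigidity}, finitely many of these classes span
$H^1(\Gamma,\mathfrak{g})$ at $\sigma$. Composing the corresponding
twists with conjugation gives a submersion onto a neighbourhood of
$\sigma$. Hence some $\mathcal{C}\circ\psi$ has an interior point, and
so does $\mathcal{C}$.

A composition of twists and conjugations which takes this point to
another point of $\mathcal{C}$ is defined on a neighbourhood, where it
is a local homeomorphism of $\Hom(\Gamma,G)$. Therefore $\mathcal{C}$ is
open.
\end{proof}

\begin{theorem}\label{density}
Let $g\geq3$ and $n\geq2$, and let $\rho:\Gamma\to\SO_0(1,n)$ be
irreducible. Then $\Orb(\rho)$ is Zariski dense in
$\mathcal{R}_{w_2(\rho)}$. The same holds for the orbit under any
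subgroup of finite index of the mapping class group.
\end{theorem}

\begin{proof}
We have $Z(\rho)\subset\mathcal{R}_{w_2(\rho)}$. By Lemma
\ref{saturated} and Proposition \ref{open}, $Z(\rho)$ contains a
neighbourhood of the smooth point $\rho$ in the real locus of
$\mathcal{R}_{w_2(\rho)}$. This variety is irreducible \cite{Li}, so it
is equal to $Z(\rho)$. For the last statement, finitely many translates
of the closure of the smaller orbit cover $\mathcal{R}_{w_2(\rho)}$, and
we use irreducibility again.
\end{proof}

\begin{remark}
For $g=2$, the pentagon representations of \cite{LF} are those which
extend to the orbifold group of the hyperelliptic quotient and kill
exactly one of its six standard generators. They admit no Schottky pants
decomposition. For $n=2$ they are irreducible, and they form an
invariant set of dimension four in a moduli space of dimension six. So
Theorems \ref{schottky} and \ref{density} fail in genus two.
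\end{remark}

To identify the twist classes we need the count of components of
\cite{AG,ABCGGO} with the reducible representations removed.

\begin{lemma}\label{connected}
For $n\geq3$, the irreducible representations with a given class $w_2$
form a connected set.
\end{lemma}

\begin{proof}
For $n=3$ we have $G\cong\PSL(2,\CC)$. The representations with given
$w_2$ form an irreducible complex variety of real dimension $12g-6$
\cite{Li}, whose smooth locus is connected. A reducible representation
preserves a point, a geodesic, a plane or a point at infinity. Such
representations form a semialgebraic set of dimension at most $8g+2$,
and removing it does not disconnect the smooth locus.

Let $n\geq4$ and fix a complex structure. As $G$ is connected, we may
work in the moduli space of Higgs bundles with the given $w_2$. The
irreducible representations form an open set $\mathcal{M}^*$ of smooth
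points. Its tangent space at $(W,\eta)$ is the first hypercohomology of
the complex $\Lambda^2W\to W\otimes K$, $\beta\mapsto\beta\eta$
\cite[Section 4]{AG}. Here we identify $W^*$ with $W$ and
$\mathfrak{so}(W)$ with $\Lambda^2W$.

We claim that $H^0(W)=0$ on a dense subset of $\mathcal{M}^*$. If not,
$h^0(W)=r>0$ is constant on some open set. At a point of this set take
$0\neq s\in H^0(W)$. This section extends along every infinitesimal
deformation of $(W,\eta)$. So every class in the kernel of
$H^1(\Lambda^2W)\to H^1(W\otimes K)$ has zero product with $s$ in
$H^1(W)$. By Serre duality this means that
$$s\wedge H^0(W\otimes K)\subset H^0(W)\wedge\eta .$$
Let $L$ be the line subbundle generated by $s$. The left hand side has
dimension $n(g-1)+r-h^0(L\otimes K)$, and the right hand side has
dimension at most $r$. Hence $h^0(L\otimes K)\geq4(g-1)$. On the other
hand $\deg L\leq2g-2$, by \eqref{semistable} if $\eta(L)=0$ and because
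$L$ maps non-trivially to $K$ otherwise. This gives
$h^0(L\otimes K)\leq3(g-1)$, and the claim follows.

If $H^0(W)=0$, then $H^1(W\otimes K)=0$, and $\eta$ extends along any
deformation of $W$. The stack of $\SO(n,\CC)$-bundles with given $w_2$
is smooth and connected (see \cite{Ra}). Those which are stable as
vector bundles form a Zariski open set. It is not empty, since for
either value of $w_2$ there is a homomorphism $\Gamma\to\SO(n)$ with
dense image. Let $\mathcal{M}^\circ$ be the set of pairs with $W$ stable
as a vector bundle and $\eta\neq0$. It is connected, and its closure
contains $\mathcal{M}^*$. Finally
$\mathcal{M}^\circ\subset\mathcal{M}^*$. Indeed, a reductive
representation which is reducible preserves a non-zero positive definite
subspace, and this gives a direct summand of $W$ on which $\eta$
vanishes. So $\mathcal{M}^*$ is connected.
\end{proof}

\begin{theorem}\label{transitive}
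Let $g\geq3$ and $n\geq3$. The irreducible representations of $\Gamma$
in $\SO_0(1,n)$ form exactly two twist classes, one for each value of
$w_2$.
\end{theorem}

\begin{proof}
Twist classes are path connected, and those of irreducible
representations are open by Proposition \ref{open}. They are therefore
the connected components of the set of irreducible representations. We
conclude by Lemma \ref{connected}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCGGO} M. Aparicio-Arroyo, S. Bradlow, B. Collier,
O. Garc\'{\i}a-Prada, P. Gothen and A. Oliveira,
\emph{$\SO(p,q)$-Higgs bundles and higher Teichm\"uller components},
Invent. Math. \textbf{218} (2019).

\bibitem{AG} M. Aparicio Arroyo and O. Garc\'{\i}a-Prada,
\emph{Higgs bundles for the Lorentz group}, Illinois J. Math.
\textbf{55} (2011).

\bibitem{Ba} I. Banerjee, \emph{Monodromy action on character varieties
for Lefschetz pencils}, arXiv:2608.01700.

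\bibitem{Be} M. Bestvina, \emph{Degenerations of the hyperbolic space},
Duke Math. J. \textbf{56} (1988).

\bibitem{BGMW} I. Biswas, S. Gupta, M. Mj and J. P. Whang,
\emph{Surface group representations in $\SL_2(\CC)$ with finite mapping
class orbits}, Geom. Topol. \textbf{26} (2022).

\bibitem{BCL} M. Bridgeman, R. Canary and F. Labourie, \emph{Simple
length rigidity for Hitchin representations}, Adv. Math. \textbf{360}
(2020).

\bibitem{C} K. Corlette, \emph{Flat $G$-bundles with canonical metrics},
J. Differential Geom. \textbf{28} (1988).

\bibitem{GKM} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy
groups of Schwarzian equations on closed Riemann surfaces}, Ann. of
Math. \textbf{151} (2000).

\bibitem{Go1} W. M. Goldman, \emph{Invariant functions on Lie groups and
Hamiltonian flows of surface group representations}, Invent. Math.
\textbf{85} (1986).

\bibitem{Go2} W. M. Goldman, \emph{Ergodic theory on moduli spaces},
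Ann. of Math. \textbf{146} (1997).

\bibitem{GT} A. S. Golsefidy and N. Tamam, \emph{Closure of orbits of
the pure mapping class groups in the character variety}, Proc. Natl.
Acad. Sci. USA \textbf{122} (2025).

\bibitem{JM} D. Johnson and J. Millson, \emph{Deformation spaces
associated to compact hyperbolic manifolds}, in: Discrete groups in
geometry and analysis, Birkh\"auser, 1987.

\bibitem{KPS} L. Katzarkov, T. Pantev and C. Simpson, \emph{Density of
monodromy actions on non-abelian cohomology}, Adv. Math. \textbf{179}
(2003).

\bibitem{KS} T. Koberda and R. Santharoubane, \emph{Quotients of surface
groups and homology of finite covers via quantum representations},
Invent. Math. \textbf{206} (2016).

\bibitem{LL} A. Landesman and D. Litt, \emph{Canonical representations
of surface groups}, Ann. of Math. \textbf{199} (2024).

\bibitem{LF} T. Le Fils, \emph{Pentagon representations and complex
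projective structures on closed surfaces}, arXiv:1911.04181.

\bibitem{Li} J. Li, \emph{The space of surface group representations},
Manuscripta Math. \textbf{78} (1993).

\bibitem{Mar} A. Maret, \emph{Totally elliptic surface group
representations}, arXiv:2411.19748.

\bibitem{Mk} V. Markovi\'c, \emph{Unramified correspondences and virtual
properties of mapping class groups}, Bull. Lond. Math. Soc. \textbf{54}
(2022).

\bibitem{Pa} F. Paulin, \emph{Topologie de Gromov \'equivariante,
structures hyperboliques et arbres r\'eels}, Invent. Math. \textbf{94}
(1988).

\bibitem{PX} D. Pickrell and E. Z. Xia, \emph{Ergodicity of mapping
class group actions on representation varieties, I. Closed surfaces},
Comment. Math. Helv. \textbf{77} (2002).

\bibitem{PrX} J. P. Previte and E. Z. Xia, \emph{Topological dynamics on
moduli spaces II}, Trans. Amer. Math. Soc. \textbf{354} (2002).

\bibitem{Ra} A. Ramanathan, \emph{Stable principal bundles on a compact
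Riemann surface}, Math. Ann. \textbf{213} (1975).

\bibitem{To} D. Toledo, \emph{Hermitian curvature and
plurisubharmonicity of energy on Teichm\"uller space}, Geom. Funct.
Anal. \textbf{22} (2012).

\bibitem{Ts} O. To\v{s}i\'c, \emph{Non-strict plurisubharmonicity of
energy on Teichm\"uller space}, Int. Math. Res. Not. (2024).

\bibitem{TE} \emph{Totally elliptic and Mod-finite homomorphisms from
surface groups to hyperbolic groups}, preprint, arXiv:2612.24745.

\end{thebibliography}

\end{document}
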